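\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\E{{\mathbb E}}
\newcommand\B{{\mathbb B}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\Cd{{\mathcal C}_2}
\newcommand\Ct{{\widetilde{\mathcal C}}_2}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf A short proof of a moment bound for dependent sequences\\[3pt] in smooth Banach spaces}

\bigskip\bigskip

\textbf{Abstract}
\end{center}
We give a short proof of the Marcinkiewicz-Zygmund type inequality of Dedecker and Merlev\`ede for adapted sequences in a smooth Banach space, in its conditional form and with no loss in the constant. The proof uses neither an induction nor a differential inequality. We then deduce their martingale inequality from it, and identify the best constant in Hilbert spaces and in $\LL^q([0,1])$, $q\geq 2$.

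\section{Introduction and notations}

Fix $p\in[2,\infty[$ and a real separable Banach space $(\B,|\cdot|)$, with dual $(\B^*,|\cdot|_*)$ and duality bracket $\langle\cdot,\cdot\rangle$. We call the convex function $\psi_p(x)=|x|^p$ twice differentiable if it has a G\^ateaux derivative $J(x)\in\B^*$ at every point and if
\[
D^2\psi_p(x)(u,v)=\frac{d}{ds}\langle J(x+sv),u\rangle\Big|_{s=0}
\]
exists for all $x,u,v$ in $\B$. This includes the case where $\psi_p$ is twice Fr\'echet differentiable.

Building on the work of Pinelis \cite{Pi}, Dedecker and Merlev\`ede \cite{DM} introduced the class $\Ct(p,c)$ of spaces for which $\psi_p$ is twice differentiable and
\begin{equation}\label{smooth}
\big|D^2\psi_p(x)(u,v)\big|\leq c\,|x|^{p-2}|u|\,|v| \qquad\text{for all } x,u,v\in\B\,.
\end{equation}
Their class $\Cd(p,c)$ is defined by requiring \eqref{smooth} only for $u=v$. The next lemma is a variant of a standard fact on smooth convex functions (see for instance \cite{WW}, Section 3). It is proved in the Appendix, and is not used in the proof of the main theorem.

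\begin{Lemma}\label{classes}
The classes $\Cd(p,c)$ and $\Ct(p,c)$ are equal.
\end{Lemma}

Theorem 2.1 of \cite{DM}, the main result of that paper, bounds the conditional moment of order $p$ of a sum $S_n=X_1+\cdots+X_n$ of adapted variables in a space of the class $\Ct(p,c)$. Its real-valued predecessors are due to Rio \cite{Rio00} and to Dedecker and Doukhan (\cite{DD}, Proposition 4). The proof in \cite{DM} follows the scheme of these two works, and is the only earlier proof of the Banach space statement that we know. It has two parts. First, second order Taylor expansions give an integral inequality for the moment of $S_{n-1}+tX_n$, for every $t\in[0,1]$. Then comes an induction on $n$, at each step of which a nonlinear differential inequality in $t$ is solved.

We keep one idea from \cite{Rio00,DD,DM}: write $J(S_j)$ as the sum of its increments, condition at the time of each increment, and apply H\"older's inequality. The simplification is that the resulting estimate is needed only at integer times, where it follows from the tangent inequality for $\psi_p$. Indeed, the square of the $\LL^p$-norm is convex along the segment from $S_{i-1}$ to $S_i$, whereas the bound we seek for it is affine. The ratio of the two is therefore largest at an integer time. If $A$ is this largest ratio, the estimate reads $A^{p/2}\leq (2c/p)A^{p/2-1}$, and the usual absorption argument gives $A\leq 2c/p$. This removes the second part of the earlier proof. It also removes from the first part the perturbed sum $S_{n-1}+tX_n$, the separate treatment of its last term, and the control of the coefficients as functions of $t$.

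The proof is given in Section \ref{main}. As complements, we show there that the martingale inequality, which has a separate proof in \cite{DM}, follows from the main theorem, and we compute some optimal constants in Section \ref{optimal}.

Throughout, $S_0=0$, $0^0=1$, and $\|Z\|_p=(\E|Z|^p)^{1/p}$.

\section{The Marcinkiewicz-Zygmund type inequality}\label{main}

\begin{Theorem}[Dedecker and Merlev\`ede]\label{MZ}
Suppose that $p\geq 2$ and that $\B$ is in $\Ct(p,c)$. Consider a filtration $(\F_i)_{i\geq0}$ and an adapted sequence $(X_i)_{i\geq1}$ in $\LL^p(\B)$. Write $\E_i=\E(\,\cdot\,|\F_i)$, $S_k=X_1+\cdots+X_k$ and
\[
b_{i,n}=\max_{i\leq k\leq n}\Big(\E_0\big(|X_i|^{p/2}\,|\E_i(S_k-S_{i-1})|^{p/2}\big)\Big)^{2/p}\,.
\]
Then, with $K=\sqrt{2c/p}$, for every $n\geq 0$,
\begin{equation}\label{ineq}
\E_0\big(|S_n|^p\big)\leq K^p\Big(\sum_{i=1}^n b_{i,n}\Big)^{p/2}\quad\text{almost surely.}
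\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{DM} the variables are centered and $K^2=2p^{-1}\max(c,p/2)$, so the statement above contains theirs.
\end{Remark}

The following corollary is Theorem 2.2 of \cite{DM}. For real-valued martingales it is due to Rio \cite{Rio09}.

\begin{Corollary}\label{mart}
Suppose that $p\geq2$ and that $\B$ is in $\Cd(p,c)$. If $d_1,\ldots,d_n$ are martingale differences in $\LL^p(\B)$, then
\[
\Big\|\sum_{i=1}^n d_i\Big\|_p^2\leq \frac cp\sum_{i=1}^n\|d_i\|_p^2\,.
\]
\end{Corollary}

\medskip

\noindent{\bf Proof of Theorem \ref{MZ}.} Fix $n\geq1$ and put $N(Z)=(\E_0|Z|^p)^{1/p}$. Conditional moments are computed with a regular conditional law, given $\F_0$, of the finite family $(\E_iX_k)_{1\leq i\leq k\leq n}$. The theorems of H\"older, Minkowski and Fubini then apply outside a single null set.

By \eqref{smooth} and the mean value inequality,
\begin{equation}\label{lip}
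|J(x+v)-J(x)|_*\leq c\,|v|\int_0^1|x+sv|^{p-2}\,ds\,.
\end{equation}
Thus $J$ is continuous, and $|J(x)|_*\leq c|x|^{p-1}$ because $J(0)=0$. Hence $\Delta_i=J(S_i)-J(S_{i-1})$ is an $\F_i$-measurable element of $\LL^{p/(p-1)}(\B^*)$.

Since $\psi_p$ is convex, $|S_j|^p-|S_{j-1}|^p\leq\langle J(S_j),X_j\rangle$. Summing and using $J(S_j)=\Delta_1+\cdots+\Delta_j$, we get, for $1\leq k\leq n$,
\[
|S_k|^p\leq\sum_{j=1}^k\langle J(S_j),X_j\rangle=\sum_{i=1}^k\langle\Delta_i,S_k-S_{i-1}\rangle\,.
\]
Apply $\E_0$, conditioning the $i$th term on $\F_i$ first. By \eqref{lip} and, when $p>2$, H\"older's inequality with exponents $p/(p-2)$ and $p/2$,
\begin{align}
N(S_k)^p&\leq c\sum_{i=1}^k\int_0^1\E_0\big(|S_{i-1}+sX_i|^{p-2}\,|X_i|\,|\E_i(S_k-S_{i-1})|\big)\,ds\nonumber\\
&\leq c\sum_{i=1}^k b_{i,n}\int_0^1N(S_{i-1}+sX_i)^{p-2}\,ds\,.\label{key}
\end{align}

For $\varepsilon>0$, define the almost surely finite variables
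\[
t_0=0\,,\qquad t_k=\sum_{i=1}^k(b_{i,n}+\varepsilon)\,,\qquad A=\max_{1\leq k\leq n}\frac{N(S_k)^2}{t_k}\,.
\]
Since $N^2$ is convex, for $1\leq i\leq n$ and $s\in[0,1]$,
\[
N(S_{i-1}+sX_i)^2\leq(1-s)N(S_{i-1})^2+sN(S_i)^2\leq A\big((1-s)t_{i-1}+st_i\big)\,.
\]
Insert this bound and $b_{i,n}\leq t_i-t_{i-1}$ in \eqref{key}:
\[
N(S_k)^p\leq c\,A^{p/2-1}\sum_{i=1}^k\int_{t_{i-1}}^{t_i}t^{p/2-1}\,dt=K^2A^{p/2-1}\,t_k^{p/2}\,.
\]
Dividing by $t_k^{p/2}$ and taking the maximum over $k$ gives $A^{p/2}\leq K^2A^{p/2-1}$, so $A\leq K^2$. In particular $N(S_n)^2\leq K^2t_n$, and \eqref{ineq} follows as $\varepsilon\to0$. $\lozenge$

\bigskip

\noindent{\bf Proof of Corollary \ref{mart}.} By Lemma \ref{classes}, Theorem \ref{MZ} holds in $\B$. Let $({\mathcal G}_i)$ be the filtration of the martingale. We cut each difference into $m$ equal pieces: take $\F_0$ trivial and
\[
X_{(i-1)m+j}=d_i/m\,,\qquad\F_{(i-1)m+j}={\mathcal G}_i\qquad(1\leq i\leq n,\ 1\leq j\leq m)\,.
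\]
The pieces of $d_i$ are ${\mathcal G}_i$-measurable, and those of the later differences have conditional mean zero given ${\mathcal G}_i$. Hence $b_{(i-1)m+j,\,nm}=(m-j+1)m^{-2}\|d_i\|_p^2$, and the sum of these coefficients over $j$ is $\frac{m+1}{2m}\|d_i\|_p^2$. Letting $m\to\infty$ in \eqref{ineq}, we obtain
\begin{equation}\label{half}
\Big\|\sum_{i=1}^n d_i\Big\|_p^2\leq\frac{K^2}{2}\sum_{i=1}^n\|d_i\|_p^2\,,
\end{equation}
which is the result, since $K^2/2=c/p$. $\lozenge$

\section{Optimal constants in Hilbert spaces and in $\LL^q$}\label{optimal}

In this section only, we use the smoothness constants computed in Lemma 1.1 of \cite{DM}: separable Hilbert spaces are in $\Ct(p,p(p-1))$, and $\LL^q$ is in $\Cd(p,p(\max(p,q)-1))$ for $q\in[2,\infty[$. For $\LL^q$, the value of $K^2$ given in the preprint version of \cite{DM} is $2(\max(p,2q-p)-1)$, which is larger than the one below when $q>p$.

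\begin{Proposition}\label{best}
Let $p,q\in[2,\infty[$, and let $K$ be the smallest constant for which \eqref{ineq} holds for all $n$, all filtrations and all centered adapted sequences in $\LL^p(\B)$.
\begin{enumerate}
\item If $\B$ is a nonzero separable Hilbert space, then $K^2=2(p-1)$.
\item If $\B=\LL^q([0,1],dt)$, then $K^2=2(\max(p,q)-1)$.
\end{enumerate}
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{best}.} The upper bounds follow from Theorem \ref{MZ}, Lemma \ref{classes} and the constants just recalled.

The proof of Corollary \ref{mart} shows that any admissible $K$ satisfies \eqref{half}. We test that inequality on classical Riesz products. Let $(\xi_i)$ be independent symmetric signs, let $a\in\,]0,1[$, and set
\[
M_0=0\,,\qquad M_n=\xi_1\prod_{i=2}^n(1+a\xi_ir_i)\,,\qquad d_n=M_n-M_{n-1}\,.
\]
We make two choices for the $r_i$ and for an exponent $\alpha$. In the first, $r_i=1$ and $\alpha=p$. The martingale is then real-valued, so it can be placed on a line of any nonzero space. In the second, the $r_i$ are the Rademacher functions in $\LL^q([0,1],dt)$ and $\alpha=q$. In both cases, with $\rho=\|1+a\xi_1\|_\alpha^2>1$, independence gives
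\[
\|M_n\|_p^2=\rho^{n-1}\,,\qquad\sum_{i=1}^n\|d_i\|_p^2=1+a^2\,\frac{\rho^{n-1}-1}{\rho-1}\,.
\]
Letting $n\to\infty$ in \eqref{half} yields $K^2\geq2(\rho-1)/a^2$. Since $\rho=1+(\alpha-1)a^2+o(a^2)$ as $a\to0$, it follows that $K^2\geq2(\alpha-1)$. $\lozenge$

\section{Appendix}

\subsection{Proof of Lemma \ref{classes}}

Only the inclusion $\Cd(p,c)\subset\Ct(p,c)$ needs a proof. Let $\B$ be in $\Cd(p,c)$, and take $x,u,v\in\B$ with $|u|=|v|=1$. For $s>0$, put
\[
y=x+sv\,,\qquad w=s(u+v)/2\,,\qquad L=c(|x|+s)^{p-2}\,.
\]
The points $y$, $x+w$ and $y-w$ are in the closed ball of center $x$ and radius $s$, on which $D^2\psi_p(\cdot)(w,w)\leq Ls^2$. Using convexity on the left and the Taylor-Lagrange formula on the right,
\begin{align*}
\psi_p(y)+\langle J(y),x+w-y\rangle&\leq\psi_p(x+w)\leq\psi_p(x)+\langle J(x),w\rangle+Ls^2/2\,,\\
\psi_p(x)+\langle J(x),y-w-x\rangle&\leq\psi_p(y-w)\leq\psi_p(y)-\langle J(y),w\rangle+Ls^2/2\,.
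\end{align*}
As $x+2w-y=su$, adding the two lines gives $\langle J(x+sv)-J(x),u\rangle\leq Ls$. Divide by $s$ and let $s\to0$ to get $D^2\psi_p(x)(u,v)\leq c|x|^{p-2}$. Replacing $u$ by $-u$ and using homogeneity in $u$ and in $v$, we obtain \eqref{smooth}. $\lozenge$

\end{document}
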